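\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Pair orbitals of an imbalanced system of strongly attractive fermions in a one-dimensional harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-particle density matrix of a two-flavor Fermi mixture in a one-dimensional harmonic trap is determined rigorously in the limit of strong attraction, for all particle numbers. Every orbital with non-vanishing occupation describes a bound pair. With one excess fermion, the leading even and odd orbitals together keep at least $8/\pi^2\approx81\%$ of the dominant occupation of the balanced system. For many pairs, the largest occupation grows as $\sqrt{N_\downarrow}$ if and only if the polarization is below $1/5$, and the dominant orbital then has parity $(-1)^{N_\uparrow-N_\downarrow}$. A slight imbalance causes no asymptotic loss of occupation.
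\end{abstract}

\section{Introduction}
A trapped gas with a known number of atoms allows one to ask how pairing reacts to a single additional particle. In a balanced attractive mixture, one Cooper-like orbital dominates the two-particle density matrix \cite{SGR}. For $N_\uparrow=N_\downarrow+1$, Sowi\'nski \cite{S15} found numerically two competing orbitals. The one that wins at strong attraction gave no signal in two pairing observables, and this was interpreted as a suppression of pairing. Larger imbalances were left open, and a later review describes the roles of the two orbitals as unclear \cite{S21}.

Several related facts are known. Strong attraction turns the balanced gas into a Tonks--Girardeau gas of dimers \cite{Fuchs}. Excess fermions produce oscillating pair correlations of the Fulde--Ferrell--Larkin--Ovchinnikov type \cite{Yang}, seen numerically in the pair orbitals of trapped lattice gases \cite{FHM,TU} and in few-body noise correlations \cite{PS}. In the local density approximation, the strongly attractive cloud has fully paired wings below the polarization $1/5$ \cite{Orso}. The closest work is by Backert \emph{et al.} \cite{Backert}. From three- and four-body scattering they built an effective theory in which dimers are impenetrable and an excess fermion passes through a dimer with a phase $\pi$, and they used it to calculate energies. The limiting wave function below is the one their theory predicts. To my knowledge, this limit has not been proved, and its pair orbitals have not been determined.

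In this article I prove that the true ground state converges to that wave function (Theorem~\ref{t1}). I then obtain the limit of the whole two-particle density matrix for arbitrary imbalance (Theorem~\ref{t2}), and the occupation and parity of its dominant orbital for many pairs (Theorem~\ref{t3}).

\section{The Model}
I use oscillator units and write
\[
n=N_\downarrow\ge1,\qquad M=N_\uparrow-N_\downarrow\ge0,\qquad g=-2\kappa<0 .
\]
Let $x_i$ and $y_a$ be the positions of the $\uparrow$ and $\downarrow$ fermions. The Hamiltonian of \cite{S15} is $H=H_0+V$, where
\begin{equation}
H_0=-\tfrac12\nabla^2-2\kappa\cD,\qquad \cD=\sum_{i,a}\delta(x_i-y_a),\qquad V=\tfrac12(|x|^2+|y|^2).
\end{equation}
The quadratic form of $H_0$ is denoted by $q_0$. Let $W_k=\{t_1<\dots<t_k\}$. Antisymmetry reduces the problem to the chamber $W=W_{N_\uparrow}\times W_n$ with Dirichlet conditions. The ground state $\mathtt G_\kappa$ is unique and positive there \cite{LM}.

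I normalize the opposite-spin density matrix as $\Gamma_\kappa=N_\uparrow N_\downarrow\rho^{(2)}$, with $\operatorname{Tr}\rho^{(2)}=1$. Its eigenvalues are then the mean numbers of pairs in the orbitals. It commutes with the reflection of the trap.

The limit is expressed through dimer positions $X\in\R^n$ and excess fermion positions $z\in\R^M$. With $\Delta(t)=\prod_{i<j}(t_j-t_i)$, let $u$ be the normalized function
\begin{equation}\label{u}
u(X,z)\propto|\Delta(X)|\,e^{-|X|^2}\,\Delta(z)\,e^{-|z|^2/2}\prod_{a,i}\sgn(z_i-X_a).
\end{equation}
The two-body bound state is $\beta_\kappa(r)=\sqrt\kappa\,e^{-\kappa|r|}$. Attaching it to each dimer gives the fermionic state
\begin{equation}\label{J}
(J_\kappa u)(x,y)=\sqrt{\frac{M!}{N_\uparrow!}}\sum_\pi\sgn(\pi)\,u(X^\pi,z^\pi)\prod_{a=1}^n\beta_\kappa(x_{\pi(a)}-y_a).
\end{equation}
Here $\pi$ runs over permutations with $\pi(n+1)<\dots<\pi(N_\uparrow)$, while $X^\pi_a=(x_{\pi(a)}+y_a)/2$ and $z^\pi_i=x_{\pi(n+i)}$. The same formula applies to any square-integrable function that is symmetric in $X$ and antisymmetric in $z$. Each term has the norm of that function, and different terms concentrate on different subspaces as $\kappa\to\infty$. Hence $J_\kappa$ is uniformly bounded and $J_\kappa^\dagger J_\kappa\to1$ weakly.

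\section{Positive solution approach}
The main difficulty is to control collisions of arbitrarily many particles, where energies are of order $\kappa^2$, with an error that vanishes as $\kappa\to\infty$. I do this by dividing the wave function by an exact positive solution of the untrapped problem. In this section $\kappa\ge1$, and the constants $c,C$ may depend on $n$ and $M$ but not on $\kappa$.

For an ordered vector $a$, let $\cN_a(t)=\#\{i:a_i>t\}$. For two ordered vectors of equal length, $\|\cN_a-\cN_b\|_{L^1}=|a-b|_1$. The ordered union of $y$ and $z$ is written $y\vee z$, so that
\begin{equation}\label{iso}
|y\vee z-y\vee z'|_1=|z-z'|_1 .
\end{equation}
The symbol $a'\prec a$ means interlacing, $a_1\le a_1'\le a_2\le\dots\le a'_{k-1}\le a_k$. Integrating the Vandermonde determinant row by row gives
\begin{equation}\label{vdm}
(k-1)!\int_{a'\prec a}\Delta(a')\,\dd a'=\Delta(a).
\end{equation}
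Let $\sigma_{x,y}=\cN_x-\cN_y$. Starting from $h_0=\Delta$ on $W_M$, add one pair at a time:
\begin{equation}\label{h}
h_k(x,y)=(k-1)!\,\kappa^{M+k-1}\int_{x'\prec x,\ y'\prec y}e^{-\kappa\|\sigma_{x,y}-\sigma_{x',y'}\|_{L^1}}\,h_{k-1}(x',y')\,\dd x'\dd y' .
\end{equation}
Put $h=h_n$. This construction is modeled on second moments of the stationary partition functions of non-intersecting polymers, found by Barraquand and Le Doussal \cite{BLD}. Their results are not needed in the proofs.

\begin{lemma}\label{l1}
The function $h$ is positive in $W$, Lipschitz on bounded sets and zero on $\partial W$. It solves $H_0h=-n\kappa^2h$ weakly.
\end{lemma}

\begin{proof}
The first three properties follow by induction, because the domain in \eqref{h} is a box with edges $x_{i+1}-x_i$ and $y_{a+1}-y_a$. The equation is also proved by induction, starting from the harmonic function $h_0$. Primes refer to the system with one pair fewer.

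Call all the coordinates $t_p$. Give the charge $e_p=1$ to $x,y'$ and $e_p=-1$ to $x',y$. On the polyhedron $D=\{x'\prec x,\ y'\prec y\}$ the function $\sigma_{x,y}-\sigma_{x',y'}$ takes only the values $0,\pm1$. Its $L^1$ norm is therefore the integral of its square, and the kernel in \eqref{h} equals
\[
F=\exp\Big(\kappa\sum_{p<r}e_pe_r|t_p-t_r|\Big).
\]
Define $F_\epsilon$ by replacing $|\cdot|$ with an even mollification. Let $\Box=\nabla^2-\nabla'^2$, $\phi\in C_c^\infty(W)$ and $\psi\in C_c^\infty(W')$. I claim that
\begin{equation}\label{green}
\int_DF_\epsilon\,\Box(\phi\psi)=\int_D\phi\psi\,\Box F_\epsilon .
\end{equation}
On a face of $D$, a primed and an unprimed coordinate of opposite charges coincide, say $t_p=t_r$. The derivative in Green's boundary term for $\Box$ is $\partial_p+\partial_r$. It is tangent to the face and annihilates $F_\epsilon$ there. The boundary integrand is thus the total derivative $(\partial_p+\partial_r)(F_\epsilon\phi\psi)$. Each line in this direction ends at infinity, on $\partial W$ or on $\partial W'$, where $\phi\psi=0$. This proves \eqref{green}.

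Now let $\epsilon\to0$. Almost everywhere in $D$, moving one coordinate changes the $L^1$ norm at the rate $\pm1$, so $(\partial_p\ln F)^2=\kappa^2$. There are two more unprimed than primed coordinates. In $\Box\ln F$ the terms linking primed with unprimed coordinates cancel, and the remaining equal-spin terms vanish on the support of $\phi\psi$. Hence $\Box F_\epsilon$ in \eqref{green} becomes $(2\kappa^2-4\kappa\cD+4\kappa\cD')F$, that is,
\[
\int_DF\,\psi\,H_0\phi=q_0'(\tilde\phi,\psi)-\kappa^2\langle\tilde\phi,\psi\rangle,\qquad
\tilde\phi(x',y')=\int_{x\succ x',\,y\succ y'}F\phi\,\dd x\,\dd y .
\]
The function $\tilde\phi$ is Lipschitz, has bounded support and vanishes on $\partial W'$. Both sides depend only on $\psi$ in a bounded set and are continuous in its $H^1$ norm. One may therefore take $\psi=h_{k-1}$, which shows that each step of \eqref{h} lowers the eigenvalue by $\kappa^2$.
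\end{proof}

Let $\Psi=\kappa^{n/2}hf$, with $f$ real, Lipschitz and of bounded support. Testing Lemma~\ref{l1} with $hf^2$ gives
\begin{equation}\label{gsr}
\langle\Psi,(H+n\kappa^2)\Psi\rangle=\cE(f):=\kappa^n\int_W\big(\tfrac12|\nabla f|^2+Vf^2\big)h^2 .
\end{equation}
The same identity without $V$ shows that, for any numbers of particles,
\begin{equation}\label{low}
H_0\ge-\min(N_\uparrow,N_\downarrow)\,\kappa^2 .
\end{equation}

To describe $h$ near paired configurations, take $(y,z)\in W_n\times W_M$ and $\eta\in\R^{N_\uparrow}$, and set
\[
T(y,z,\eta)=(y\vee z+\eta/\kappa,\;y),\qquad \omega=h\circ T,\qquad m_\kappa=\Delta(y)\prod_{i<j}(z_j-z_i+1/\kappa).
\]
Here $\omega=0$ if $T\notin W$, and $m_\infty=\Delta(y)\Delta(z)$. Let $O$ be the set of $(y,z)$ with all coordinates distinct.

\begin{lemma}\label{l2}
The following hold.
\begin{enumerate}
\item[(a)] $h(x,y)\le C\kappa^M\Delta(y)\int_{W_M}\Delta(z)e^{-\kappa|x-y\vee z|_1/(2n)}\dd z$, and $\omega\le Ce^{|\eta|_1/2}m_\kappa$.
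\item[(b)] $\omega\ge c_Qm_\kappa$ for $\eta$ in a compact set $Q\subset W_{N_\uparrow}$.
\item[(c)] $\omega(y,z,\eta+\xi)\ge e^{-2n|\xi|_1}\omega(y,z,\eta)$ for $\xi\in W_{N_\uparrow}$.
\item[(d)] $h((y+r/\kappa)\vee z,y)\to m_\infty(y,z)e^{-|r|_1}$ as $\kappa\to\infty$, locally uniformly on $O\times\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating \eqref{h} gives
\[
h=c\,\kappa^p\int\Delta(x^0)\exp\Big(-\kappa\sum_{k=1}^n\|\sigma_k-\sigma_{k-1}\|_{L^1}\Big),\qquad\sigma_k=\sigma_{x^k,y^k}.
\]
The integral runs over $x^0\prec\dots\prec x^n=x$ and $y^1\prec\dots\prec y^n=y$, and $p$ is the number of integrated $x$ variables. By \eqref{vdm}, the $y$ arrays have volume $c\Delta(y)$.

(a) Put $z=x^0$. For every $k$, the sum in the exponent is at least $\|\sigma_k-\sigma_0\|_{L^1}=|x^k-y^k\vee z|_1$. It is therefore at least half the average of these numbers. Integrating $x^1,\dots,x^{n-1}$ without constraints gives the first bound. The second follows from \eqref{iso} and $\Delta(y)\Delta(z')\le m_\kappa(y,z)(1+\kappa|z-z'|_1)^{M(M-1)/2}$.

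(b) Sums of interlacing arrays interlace. The integral can thus be restricted to $x^k=y^k\vee z+\eta^k/\kappa$ with $\eta^0\prec\dots\prec\eta^n=\eta$. The exponent is then bounded, and $\Delta(y)\Delta(x^0)\ge m_\kappa\prod_{i<j}\min(1,\eta^0_j-\eta^0_i)$. The remaining integral is a positive continuous function of $\eta$.

(c) Shift every $x^k_i$ by $\xi_i/\kappa$. This preserves interlacing and volume and does not decrease $\Delta(x^0)$. It changes the exponent by at most $2n|\xi|_1$.

(d) Use induction, along any convergent sequence of arguments. In \eqref{h} substitute $x'=y'\vee z+\eta'/\kappa$, which absorbs the power of $\kappa$. The kernel is at most $e^{|r|_1-|\eta'|_1}$, so the second bound in (a), which also holds for $h_0$, permits dominated convergence. For almost every $y'$ the kernel tends to $e^{-|r|_1-|\eta'|_1}$. A component of $\eta'$ attached to $y'$ receives a second exponential from $h_{k-1}$ and contributes $\int e^{-2|t|}\dd t=1$. A component attached to $z$ has its sign fixed by $x'\prec x$ and contributes $\int_0^\infty e^{-t}\dd t=1$. Equation \eqref{vdm} completes the step.
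\end{proof}

\begin{theorem}\label{t1}
Fix $n$ and $M$. As $\kappa\to\infty$, the ground-state energy is $-n\kappa^2+(n^2+M^2)/2+o(1)$, and $\|\mathtt G_\kappa-J_\kappa u\|\to0$.
\end{theorem}

\begin{proof}
Let $B_R=(-R,R)^{N_\uparrow}$. For compact $K\subset O$, let $U(K,R)$ consist of the points $((y+r/\kappa)\vee z,y)$ with $(y,z)\in K$ and $|r|_\infty<R$. For large $\kappa$, the variables $(y,z,r)$ are coordinates on this set, with Jacobian $\kappa^{-n}$. If $K'$ is a compact subset of the interior of $K$, then for large $\kappa$
\begin{equation}\label{incl}
T(K'\times B_R)\subset U(K,R).
\end{equation}

\emph{Step 1: upper bound.} Take $f=e^{-V}$, which is admissible after a cutoff argument because $h$ grows at most polynomially. By \eqref{iso}, $\kappa^M\int e^{-\kappa|x-y\vee z|_1/(2n)}\dd z\le C$. Lemma~\ref{l2}(a) and the Cauchy--Schwarz inequality then bound the measure $\kappa^nh^2\dd x\,\dd y$ by the image under $T$ of
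\[
Cm_\infty^2\,e^{-|\eta|_1/(2n)}\,\dd y\,\dd z\,\dd\eta .
\]
By \eqref{incl}, the complement of $U(K,R)$ contributes arbitrarily little to the norm and to $\cE(f)$ when $K$ and $R$ are large. Inside $U(K,R)$, Lemma~\ref{l2}(d) applies. Since $\frac12|\nabla f|^2=Vf^2$, the Rayleigh quotient tends to $\langle u,(2|X|^2+|z|^2)u\rangle$. By the virial theorem this equals $E_\infty=(n^2+M^2)/2$.

It remains to treat any normalized family $\Psi_\kappa=\kappa^{n/2}hf_\kappa\in C_c^\infty(W)$ with $\cE(f_\kappa)\le E_\infty+o(1)$, since such families approximate the ground states. Subsequences are taken freely.

\emph{Step 2: no pair is broken.} Let $d(x,y)=\inf_z|x-y\vee z|_\infty$ and $N=N_\uparrow+n$. Take a partition $\sum\chi_\alpha^2=1$ subordinate to cubes of side $\ell/\kappa$, with $\sum|\nabla\chi_\alpha|^2\le C\kappa^2/\ell^2$. The standard localization identity reads
\[
q_0(\Psi)=\sum_\alpha q_0(\chi_\alpha\Psi)-\tfrac12\int\Psi^2\sum_\alpha|\nabla\chi_\alpha|^2 .
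\]
In a cube each particle is confined to an interval. Group the particles by the connected components of the union of these intervals. Different groups do not interact. If no group has a $\downarrow$ majority, then $d\le N\ell/\kappa$ throughout the cube. Otherwise \eqref{low}, applied to each group, gives $q_0\ge-(n-1)\kappa^2$ on that cube. Choosing $\ell=R/(4N)$ yields
\begin{equation}\label{tail}
\int_{d\ge R/(2\kappa)}\Psi_\kappa^2\le C(R^{-2}+\kappa^{-2}).
\end{equation}

\emph{Step 3: compactness.} By \eqref{iso}, the set of $z$ with $|x-y\vee z|_\infty<R/\kappa$ has volume at most $C(R/\kappa)^M$. If $d<R/(2\kappa)$, its volume is at least $c(R/\kappa)^M$. Thus for any $\psi\ge0$ supported in $W$,
\begin{equation}\label{push}
c_R\,\kappa^n\!\int_{d<R/(2\kappa)}\psi\ \le\int\dd y\,\dd z\int_{B_R}\psi\circ T\,\dd\eta\ \le\ C_R\,\kappa^n\!\int\psi .
\end{equation}
Fix a closed cube $Q\subset W_{N_\uparrow}$. Let $\bar f_\kappa(y,z)$ be the average of $f_\kappa\circ T$ over $\eta\in Q$. The map $T$ is Lipschitz in $(y,z)$, so Lemma~\ref{l2}(b) and \eqref{push} give
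\[
\int_{W_n\times W_M}\big(|\nabla\bar f_\kappa|^2+(1+|y|^2+|z|^2)\bar f_\kappa^2\big)m_\kappa^2\le C .
\]
This weight does not vanish at $y_a=z_i$, which is why an excess fermion can cross a dimer.

Widen one gap $t$ between neighboring $y$'s, or neighboring $z$'s, by rigidly shifting the later coordinates of the same kind. Along this line $m_\kappa$ increases, so
\[
(\bar f_\kappa m_\kappa)^2(t)\le2\int_t^{t+1}\big(\bar f_\kappa^2+(\partial_t\bar f_\kappa)^2\big)m_\kappa^2 .
\]
The region $t<\epsilon$ therefore contributes $O(\epsilon)$ to $\int\bar f_\kappa^2m_\kappa^2$. By Rellich's theorem, $\bar f_\kappa m_\kappa\to f_\infty m_\infty$ in $L^2$, with $f_\infty\in H^1_{\rm loc}(W_n\times W_M)$.

Next, for every $R$ there is $R'$ such that, for all $(y,z)$,
\begin{equation}\label{poinc}
\int_{B_R}|f_\kappa\circ T-\bar f_\kappa|^2\omega^2\dd\eta\le\frac{C_R}{\kappa^2}\int_{B_{R'}}|(\nabla f_\kappa)\circ T|^2\omega^2\dd\eta .
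\end{equation}
To see this, put $\xi=3R(1,2,\dots,N_\uparrow)$. First compare the values at $\eta$ and $\eta+\xi$ by integrating along the segment. By Lemma~\ref{l2}(c), the weight on the segment is at least a constant times its initial value. Then apply the ordinary Poincar\'e inequality on the convex hull of $Q$ and $B_R+\xi$. There $\omega$ is comparable to $m_\kappa$, by Lemma~\ref{l2}(a,b). Each derivative in $\eta$ supplies a factor $1/\kappa$, and \eqref{poinc} follows.

Combining \eqref{incl}--\eqref{poinc} with Lemma~\ref{l2}(a), one obtains
\[
\int_{W\setminus U(K,R)}\Psi_\kappa^2\le\frac C{R^2}+\frac{C_R}{\kappa^2}+C_R\int_{(y,z)\notin K'}\bar f_\kappa^2m_\kappa^2 .
\]
For large $\kappa$ this is arbitrarily small, if one chooses first $R$ and then $K'$.

\emph{Step 4: the limit.} Let $\tilde f_\kappa(y,z,r)=f_\kappa((y+r/\kappa)\vee z,y)$. By Lemma~\ref{l2}(d), these functions are locally bounded in $H^1(O\times\R^n)$ and $\nabla_r\tilde f_\kappa\to0$. They converge locally in $L^2$ to a function independent of $r$. Averaging over $Q$ shifts $z$ only by $O(1/\kappa)$, so this function is $f_\infty$. Step 3 then gives $\int f_\infty^2m_\infty^2=1$.

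If $x_i$ is the partner of $y_a$, then $\frac12(\partial_{x_i}f_\kappa)^2+\frac12(\partial_{y_a}f_\kappa)^2\ge\frac14(\partial_{y_a}\tilde f_\kappa)^2$. Lower semicontinuity yields
\[
\liminf\cE(f_\kappa)\ge\int\Big(\tfrac14|\nabla_yf_\infty|^2+\tfrac12|\nabla_zf_\infty|^2+\big(|y|^2+\tfrac12|z|^2\big)f_\infty^2\Big)m_\infty^2 .
\]
In this weighted norm, $f_\infty$ is a limit of compactly supported functions. Indeed, one first truncates its values and its support. A cutoff at distance $\epsilon$ from the walls then has gradient cost $O(\epsilon)$, because $m_\infty^2$ vanishes quadratically.

Since $m_\infty$ is harmonic in $y$ and in $z$, the right side is therefore the Dirichlet energy of $m_\infty f_\infty$ for two independent trapped ideal Fermi gases, of masses $2$ and $1$. Its minimum is $E_\infty$ and is attained only by $f_\infty\propto e^{-|y|^2-|z|^2/2}$. This proves the energy formula and identifies the limit.

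Finally, only one term of \eqref{J} survives on $U(K,R)$, and its factor $\sgn(\pi)$ cancels the signs in \eqref{u}. Hence $\mathtt G_\kappa$ and $J_\kappa u$ have the same limit in the coordinates $(y,z,r)$. These sets and their permutations carry all but an arbitrarily small part of both norms.
\end{proof}

\section{The results}
Let $\rho_n(X,X')$ be the one-body density matrix, of trace $n$, of the Tonks--Girardeau state $|\Delta(X)|e^{-|X|^2}$. Let $\varphi_i$ be the oscillator functions and $I$ the interval between $X$ and $X'$. Define
\begin{equation}\label{gamma}
\gamma(X,X')=\rho_n(X,X')\,S_M(X,X'),\qquad
S_M=\det\Big[\delta_{ij}-2\int_I\varphi_i\varphi_j\Big]_{i,j=0}^{M-1}.
\end{equation}
Determinants of this type go back to Lenard \cite{Lenard}. Denote the eigenvalues of $\gamma$ by $\nu_0(n,M)\ge\nu_1(n,M)\ge\dots$. The isometry $(L_\kappa\chi)(x,y)=\chi(\frac{x+y}2)\beta_\kappa(x-y)$ turns a center-of-mass function into a bound pair.

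\begin{theorem}\label{t2}
For all $n$ and $M$, $\|\Gamma_\kappa-L_\kappa\gamma L_\kappa^\dagger\|\to0$ in operator norm as $\kappa\to\infty$. In each parity sector the eigenvalues of $\Gamma_\kappa$ converge to those of $\gamma$. Every orbital whose occupation stays away from zero approaches the bound-pair form $L_\kappa\chi$.
\end{theorem}

\begin{proof}
Regard a wave function $\Psi$ as the kernel of an operator from the remaining variables to $(x_1,y_1)$. Then $\Gamma=N_\uparrow n\,\Psi\Psi^\dagger$, and by Theorem~\ref{t1} one may take $\Psi=J_\kappa u$.

Consider a term of \eqref{J} with $\pi(1)\ne1$, and approximate $u$ by a bounded function of compact support. The modulus of the term is bounded by a tensor product of two kernels. One is $\beta_\kappa(x_{\pi(1)}-y_1)$, of operator norm $2\kappa^{-1/2}$. The other has bounded Hilbert--Schmidt norm. Such terms therefore vanish in operator norm.

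The terms with $\pi(1)=1$ sum to $N_\uparrow^{-1/2}(L_\kappa\otimes J'_\kappa)u$, where $J'_\kappa$ has one pair fewer. The operator with kernel $u$ is compact, and $J_\kappa'^\dagger J'_\kappa\to1$ weakly. Hence $\Gamma_\kappa-L_\kappa(n\,uu^\dagger)L_\kappa^\dagger\to0$ in norm.

In $n\,uu^\dagger$ the signs involving $X_2,\dots,X_n$ square to one. What remains is $\rho_n$ times the average of $\prod_i\sgn(z_i-X)\sgn(z_i-X')$ in the Slater determinant of $\varphi_0,\dots,\varphi_{M-1}$. This average is $S_M$. The other claims follow from norm convergence.
\end{proof}

Since $|\gamma|\le\rho_n$ pointwise, $\nu_0(n,M)\le\nu_0(n,0)$. For the case studied in \cite{S15} there is also a lower bound, valid for any number of particles.

\begin{corollary}
Let $M=1$, and let $\nu_+$ and $\nu_-$ be the largest even and odd eigenvalues of $\gamma$. For every $n\ge1$,
\[
\gamma(X,X')=\rho_n(X,X')\big(1-|\erf X-\erf X'|\big),\qquad
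\nu_++\nu_-\ge\frac8{\pi^2}\,\nu_0(n,0).
\]
\end{corollary}

\begin{proof}
The first formula is \eqref{gamma}. For $|v|\le2$ one has $1-|v|=\frac8{\pi^2}\sum l^{-2}\cos(\pi lv/2)$, summed over positive odd $l$. Let $c_l$ and $s_l$ denote multiplication by $\cos(\frac{\pi l}2\erf X)$ and $\sin(\frac{\pi l}2\erf X)$. Then
\[
\gamma=\frac8{\pi^2}\sum_{l\ \rm odd}\frac{c_l\rho_nc_l+s_l\rho_ns_l}{l^2}
\ \ge\ \frac8{\pi^2}\,\nu_0(n,0)\big(|c_1\chi_0\rangle\langle c_1\chi_0|+|s_1\chi_0\rangle\langle s_1\chi_0|\big),
\]
where $\chi_0$ is the dominant orbital of $\rho_n$. It is even, because $\rho_n$ has a positive kernel. Thus $c_1\chi_0$ is even, $s_1\chi_0$ is odd, and their squared norms add to one.
\end{proof}

The excess fermion therefore splits the balanced orbital into an even and an odd part, and both are paired. The observables $\widehat{\mathcal O}_1$ and $\widehat{\mathcal O}_2$ of \cite{S15} cannot detect the odd part. Both begin by removing two fermions from the same oscillator level, with $\sum_k\widehat b_{k\downarrow}\widehat b_{k\uparrow}$. Each state $\varphi_k(x)\varphi_k(y)$ is even. Hence both observables vanish on every odd orbital at every coupling, however tightly the pair is bound.

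To decide which orbital dominates, I consider many pairs. Let $G$ be the Barnes function. For $b\ge0$, let $\cK_b$ be the compact operator on $L^2(\{b<|s|<1\})$ with kernel
\begin{equation}\label{K}
\cK(s,t)=\frac{G(3/2)^4}{\pi}\,\frac{(1-s^2)^{1/8}(1-t^2)^{1/8}}{|s-t|^{1/2}} .
\end{equation}
Its eigenvalues are $\Lambda_0(b)\ge\Lambda_1(b)\ge\dots$, all set to zero for $b\ge1$.

\begin{theorem}\label{t3}
Let $n\to\infty$ with the polarization $M/(2n+M)\to P\in[0,1)$, and put $b=2\sqrt{P/(1-P)}$. Then for every $j$,
\[
\nu_j(n,M)/\sqrt n\ \longrightarrow\ \Lambda_j(b).
\]
Moreover:
\begin{enumerate}
\item[(i)] $\Lambda_0>0$ if and only if $P<1/5$. As $P$ increases to $1/5$, $\Lambda_0$ lies between two positive multiples of $(1/5-P)^{3/4}$.
\item[(ii)] If $M=o(n)$, then $\nu_0(n,M)/\nu_0(n,0)\to1$.
\item[(iii)] If $P<1/5$, then for each sufficiently large $n$ and all $\kappa>\kappa_0(n,M)$, the dominant orbital of $\Gamma_\kappa$ is non-degenerate and has parity $(-1)^M$.
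\end{enumerate}
\end{theorem}

Put $k=n-1$ and $r_n(s,t)=\rho_n(\sqrt k\,s,\sqrt k\,t)$. Let $\mathbb E$ be the average over $\lambda\in\R^k$ with weight $\Delta(\lambda)^2e^{-k|\lambda|^2/2}$, and let $p(a)=\prod_j(a-\lambda_j)$. The definition of $\rho_n$ and the norms of the Hermite polynomials give
\begin{equation}\label{rn}
r_n(s,t)=\sqrt{\frac2\pi}\,\frac{k^k}{k!}\,e^{-k(s^2+t^2)}\,\mathbb E\,|p(2s)p(2t)| .
\end{equation}
Krasovsky's theorem (Theorem 1 of \cite{Kras}, with $\alpha_1=\alpha_2=\frac12$), combined with Stirling's formula, states that
\begin{equation}\label{kras}
r_n(s,t)\to\cK(s,t)\qquad\text{for fixed distinct }s,t\in(-1,1),
\end{equation}
as predicted in \cite{FFGW}. Pointwise convergence does not control eigenvalues. Merging points in the bulk were treated in \cite{CF}, but a bound reaching the edge of the cloud is also needed. I derive one from loop equations \cite{Joh} and a variance estimate of the kind used in \cite{BD}.

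\begin{lemma}\label{l3}
Let $A\ge1$ and $d\ge k^{-2/3}$. If $1-s^2$ and $1-t^2$ both lie in $[d,Ad]$, then $r_n(s,t)\le C_A|s-t|^{-1/2}$, with $C_A$ independent of $n$ and $d$.
\end{lemma}

\begin{proof}
Put $a_1=2s+i\eta$, $a_2=2t+i\eta$ and $Z(\eta)=\mathbb E|p(a_1)p(a_2)|$. Then $Z(0)\le Z(\eta)$. I estimate $Z$ at $\eta_0=70/(k\sqrt d)\le70d$.

Let $\mathbb E'$ be the average reweighted by $|p(a_1)p(a_2)|/Z$. Define
\[
\cG(\zeta)=\sum_j\frac1{\zeta-\lambda_j},\qquad m=\mathbb E'\cG,\qquad v=\mathbb E'\cG^2-m^2 .
\]
The reweighted points form a determinantal process. Its kernel is the projection $\Pi$ onto polynomials of degree below $k$ in the weighted $L^2$ space. Hence
\[
\mathbb E'|\cG-m|^2=\|(1-\Pi)(\zeta-\lambda)^{-1}\Pi\|_{\rm HS}^2 .
\]
By polynomial division this operator has rank one, so $|v|\le(\Im\zeta)^{-2}$.

Let $c$ run over $a_1,\bar a_1,a_2,\bar a_2$, and write $f[\zeta,c]=(f(\zeta)-f(c))/(\zeta-c)$. Integration by parts with the vector field $(\zeta-\lambda_j)^{-1}$ gives
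\[
m^2+v-k\zeta m+k^2+\tfrac12\sum_cm[\zeta,c]=0 .
\]
Define $w(\zeta)$ by $w+1/w=\zeta$ and $|w|<1$. Put $w_c=w(c)$, $\vartheta=1/w-w=\sqrt{\zeta^2-4}$ and $\delta=m-kw$. The equation becomes
\begin{equation}\label{loop}
k\vartheta\,(\delta-\delta_0)=\delta^2+v+\tfrac12\sum_c\delta[\zeta,c],\qquad
\delta_0=\tfrac12\sum_c\frac{w'w_c}{1-ww_c}.
\end{equation}
The Schwarz--Pick inequality $|w'|\le(1-|w|^2)/(2\Im\zeta)$ gives $|\delta_0|\le2/\Im\zeta$.

Let $Y$ be the maximum of $\eta|\delta|$ over the two discs of radius $\eta/2$ around $a_1$ and $a_2$. On these discs $|\vartheta|\ge\sqrt d$. Also $|\delta[\zeta,c]|\le4Y/\eta^2$, where the maximum principle is used if $|\zeta-c|<\eta/2$. For $\eta\ge\eta_0$, equation \eqref{loop} therefore implies
\[
Y\le4+\frac{Y^2+8Y+4}{70},
\]
which excludes $Y=5$. The function $Y$ is continuous in $\eta$. It tends to zero as $\eta\to\infty$, because $\delta=O(\eta^{-2})$ at fixed $k$. Hence $Y<5$, and on the discs
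\begin{equation}\label{err}
|\delta-\delta_0|\le\frac{69}{k\sqrt d\,\eta^2}\qquad(\eta\ge\eta_0).
\end{equation}

Let $\Phi=\Re(w^2/2-\ln w)$ and
\[
Z_0=e^{k\Phi(a_1)+k\Phi(a_2)}\prod_{c,c'}(1-w_cw_{c'})^{-1/8},
\]
where the product runs over the 16 ordered pairs. One has $\partial_\eta\ln Z=-\Im[m(a_1)+m(a_2)]$. The same formula holds for $Z_0$, with $m$ replaced by $kw+\delta_0$. Since $Z/Z_0\to1$ as $\eta\to\infty$, integrating \eqref{err} gives $Z(\eta_0)\le e^2Z_0(\eta_0)$.

It remains to bound $Z_0(\eta_0)$. The numbers $w_j=w(a_j)$ stay away from zero, because $|a_j|\le72$. From $w'=w^2/(w^2-1)$ and the Schwarz--Pick inequality,
\[
|1-w_j^2|\,(1-|w_j|^2)\ge2\eta_0|w_j|^2 .
\]
For the mixed factors,
\[
|1-w_1w_2|\,|1-w_1\bar w_2|\ge|1-w_1w_2|\,|w_1-w_2|=2|w_1w_2|\,|s-t| .
\]
The product in $Z_0$ is thus at most $C\eta_0^{-1/2}|s-t|^{-1/2}$.

On the real axis $\Phi(2s)=s^2-\frac12$. Between $2s$ and $a_1$ one has $|\partial_\eta\Phi|=|\Im w|\le|\vartheta|\le C_A\sqrt d$. Hence $k\Phi(a_1)\le k(s^2-\frac12)+C_A$, and likewise for $a_2$. Inserting these bounds in \eqref{rn} and using Stirling's formula gives $r_n\le C_Ad^{1/4}|s-t|^{-1/2}$, where $d\le1$.
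\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The operator $\gamma/\sqrt k$ is unitarily equivalent to the positive operator with kernel
\[
\tilde\gamma_n(s,t)=(\sgn s\,\sgn t)^M\,r_n(s,t)\,S_M(\sqrt k\,s,\sqrt k\,t),\qquad|\tilde\gamma_n|\le r_n .
\]
I show that $\tilde\gamma_n\to\cK_b$ in operator norm, with $\cK_b$ extended by zero.

\emph{Pointwise limit.} I use two standard facts about $M$ trapped ideal fermions, whose positions are distributed as eigenvalues of the Gaussian unitary ensemble \cite{AGZ}. First, $\max|z_i|/\sqrt{2M}\to1$ in probability as $M\to\infty$. Second, the kernel $K_M(z,z')=\sum_{i<M}\varphi_i(z)\varphi_i(z')$, rescaled by the local density, converges to the sine kernel locally uniformly in the bulk. Note that $\sqrt{2M/k}\to b$.

If $|s|,|t|>b$, then with probability tending to one all $|z_i|$ are smaller than $\sqrt k\min(|s|,|t|)$. This also holds for bounded $M$. Hence $(\sgn s\sgn t)^MS_M\to1$.

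If $|s|<b$ and $t\ne s$, let $p_j\in[0,1]$ be the eigenvalues of $K_M$ restricted to $I$. Then
\[
|S_M|=\prod_j\big(1-4p_j(1-p_j)\big)^{1/2}\le\exp\Big(-2\int_I\int_{\R\setminus I}K_M^2\Big).
\]
The double integral diverges. Indeed, by Fatou's lemma near the endpoint $\sqrt k\,s$, its lower limit is at least
\[
\int_0^\infty\!\!\int_0^\infty\frac{\sin^2\pi(a+a')}{\pi^2(a+a')^2}\,\dd a\,\dd a'=\infty .
\]
Together with \eqref{kras}, this shows that $\tilde\gamma_n$ tends to the kernel of $\cK_b$ almost everywhere in $(-1,1)^2$.

\emph{The bulk.} Fix a small $\epsilon>0$ and restrict both variables to $1-s^2\ge\epsilon$. By Lemma~\ref{l3} and the Schur test, the strip $|s-t|<\epsilon'$ contributes at most $C_\epsilon\sqrt{\epsilon'}$ to the norm. Outside the strip, dominated convergence gives convergence in Hilbert--Schmidt norm. This block therefore converges in operator norm.

\emph{The edge.} For $k^{-2/3}\le d\le\epsilon$, the shell $d\le1-s^2<2d$ has length $O(d)$. By Lemma~\ref{l3}, its diagonal block has norm $O(\sqrt d)$.

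The block $1-s^2<k^{-2/3}$, which includes $|s|>1$, has norm at most its trace,
\[
k^{-1/2}\sum_{j\le k}\int_{\xi^2>2k_*}\varphi_j(\xi)^2\dd\xi,\qquad k_*=k-k^{1/3}.
\]
For $j<k_*-1$, the equation $\varphi_j''=(\xi^2-2j-1)\varphi_j$ forces exponential decay in this region. The integral is then at most $\|\varphi_j\|_\infty^2(2k_*-2j-1)^{-1/2}$. The other $O(k^{1/3})$ terms are each at most one. Since $\|\varphi_j\|_\infty\to0$ \cite{Szego}, the trace tends to zero.

The norm of a positive operator is at most the sum of the norms of its diagonal blocks. Summing over dyadic shells, the block $1-s^2<\epsilon$ has norm at most $C\sqrt\epsilon+o(1)$. By positivity again, its coupling to the bulk is at most the geometric mean of the two block norms. Letting $n\to\infty$ and then $\epsilon\to0$ proves norm convergence, and hence convergence of the eigenvalues.

\emph{Consequences.} The condition $b<1$ means $P<1/5$. The Schur test gives $\Lambda_0\le C(1-b)^{3/4}$, and the indicator of $(b,\frac{1+b}2)$ as a trial function gives $\Lambda_0\ge c(1-b)^{3/4}$. This proves (i). Statement (ii) is the case $b=0$.

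For $b<1$ the kernel \eqref{K} is positive and reflection symmetric. By the Perron--Frobenius theorem, $\Lambda_0$ is simple and its eigenfunction is even. The same then holds for $\tilde\gamma_n$ at large $n$, since it commutes with the reflection. Removing the factor $(\sgn s)^M$ shows that the dominant orbital of $\gamma$ has parity $(-1)^M$. Theorem~\ref{t2} transfers this to $\Gamma_\kappa$, which proves (iii).
\end{proof}

\section{Conclusions}
The strong-attraction limit of the two-particle density matrix is given by \eqref{gamma} for every $N_\uparrow$ and $N_\downarrow$. For one excess fermion, many pairs and sufficiently strong attraction, the dominant orbital is odd, so both pairing observables of \cite{S15} vanish on it exactly. This agrees with the numerical observation made there, but it does not signal a loss of pairing. The orbital is a bound pair, and its occupation is asymptotically the same as in the balanced system. For larger imbalances, the occupation of order $\sqrt{N_\downarrow}$ is carried by the two wings of the cloud. They remain coherent across the polarized core, with relative sign $(-1)^{N_\uparrow-N_\downarrow}$, until they disappear at $P=1/5$.

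In all these results the attraction is taken to infinity before the particle number, and no rate of convergence is obtained. They do not locate the crossing seen in \cite{S15} at intermediate coupling. The smallest particle number for which the parity rule holds, and the precise growth of the dominant occupation for $P\ge1/5$, also remain open.

\begin{thebibliography}{99}
\bibitem{SGR} T. Sowi\'nski, M. Gajda, K. Rz\c{a}\.zewski, EPL \textbf{109}, 26005 (2015).
\bibitem{S15} T. Sowi\'nski, Few-Body Syst. \textbf{56}, 659 (2015).
\bibitem{S21} T. Sowi\'nski, \emph{Few-body perspective on fermionic pairing in one spatial dimension}, arXiv:2105.13030.
\bibitem{Fuchs} J. N. Fuchs, A. Recati, W. Zwerger, Phys. Rev. Lett. \textbf{93}, 090408 (2004); I. V. Tokatly, Phys. Rev. Lett. \textbf{93}, 090405 (2004).
\bibitem{Yang} K. Yang, Phys. Rev. B \textbf{63}, 140511(R) (2001).
\bibitem{FHM} A. E. Feiguin, F. Heidrich-Meisner, Phys. Rev. B \textbf{76}, 220508(R) (2007).
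\bibitem{TU} M. Tezuka, M. Ueda, Phys. Rev. Lett. \textbf{100}, 110403 (2008).
\bibitem{PS} D. P\c{e}cak, T. Sowi\'nski, Phys. Rev. Research \textbf{2}, 012077 (2020).
\bibitem{Orso} G. Orso, Phys. Rev. Lett. \textbf{98}, 070402 (2007).
\bibitem{Backert} T. G. Backert \emph{et al.}, \emph{Effective theory for strongly attractive one-dimensional fermions}, arXiv:2412.05915.
\bibitem{LM} E. Lieb, D. Mattis, Phys. Rev. \textbf{125}, 164 (1962).
\bibitem{BLD} G. Barraquand, P. Le Doussal, \emph{A stationary model of non-intersecting directed polymers}, arXiv:2205.08023.
\bibitem{Lenard} A. Lenard, J. Math. Phys. \textbf{5}, 930 (1964); \textbf{7}, 1268 (1966).
\bibitem{Kras} I. V. Krasovsky, Duke Math. J. \textbf{139}, 581 (2007), arXiv:math-ph/0411016.
\bibitem{FFGW} P. J. Forrester, N. E. Frankel, T. M. Garoni, N. S. Witte, Phys. Rev. A \textbf{67}, 043607 (2003).
\bibitem{CF} T. Claeys, B. Fahs, SIGMA \textbf{12}, 031 (2016).
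\bibitem{Joh} K. Johansson, Duke Math. J. \textbf{91}, 151 (1998).
\bibitem{BD} J. Breuer, M. Duits, Adv. Math. \textbf{265}, 441 (2014).
\bibitem{AGZ} G. W. Anderson, A. Guionnet, O. Zeitouni, \emph{An Introduction to Random Matrices} (Cambridge University Press, 2010); P. Deift, \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach} (AMS, 2000).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (AMS, 1975), Sec.~8.91.
\end{thebibliography}
\end{document}
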